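# Exponential Thermalization after Quantum Quenches in SYK Models at Finite $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-point function of the isolated large $N$ SYK model thermalizes exponentially fast, without time averaging, after every sufficiently weak quench. The proof applies to the full nonlinear Kadanoff-Baym equations at every nonzero temperature. It covers $q=4$, every higher even $q$, and every mixture of these with a $q=2$ term. It also covers an open set of strong step quenches. The main step is to show that the real time ladder kernel has a gap, so that a shift of the temperature is the only mode which does not decay.

## 1 Introduction and Summary

An isolated quantum system evolves unitarily, yet after a disturbance its simple observables are expected to settle at thermal values. In holography this is the ringdown of an excited black hole. The Sachdev-Ye-Kitaev (SYK) model [2, 3] is a good place to test the expectation, because at large $N$ its two-point function obeys a closed set of equations, the Kadanoff-Baym (KB) equations.

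Eberlein, Kasper, Sachdev and Steinberg [4] integrated these equations numerically after a quench. Bhattacharya, Jatkar and Sorokhaibam [1] did so for step and bump protocols. They found that the $q=4$ Green's function approaches a thermal one exponentially, with no time averaging, whereas the $q=2$ Green's function freezes at a nonthermal value. They also stated, without proof, that an arbitrarily small quartic coupling restores thermalization.

Later work includes further numerical solutions [5, 6] and exact solutions at leading order in $1/q$ [7, 8, 9], extending one found in [4]. Linear response to weak quenches has been computed in the conformal limit [10], and the quasinormal modes of the equilibrium two-point function have been followed in temperature [11]. He [12] has derived the equilibrium thermodynamics rigorously. We know of no earlier proof of thermalization for the isolated $q=4$ model, even at linear order. The difficulty is that there is no small parameter, and the equations have memory, so the usual H-theorem does not apply.

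We consider two classes of quenches.

- **Weak quenches.** The couplings stay close to a constant value and vary arbitrarily during a finite time. This includes the step and bump protocols of [1] at small amplitude.
- **Strong step quenches.** The protocol is close to a step between two interacting Hamiltonians with no term in common.

Our results hold whenever some coupling with $q\ge4$ is nonzero, however small it is compared with $J_2$.

- The thermal Green's function decays exponentially in real time (Proposition 1).
- At every nonzero temperature, the linearized KB equations have no growing or undamped mode except the temperature shift. All other modes are separated from the real axis by a gap (Theorem 1).
- For both classes of quenches, the nonlinear equations have a unique global solution, and there is a final inverse temperature $\beta_f$ such that
$$|G^>(t_1,t_2)-G^>_{\beta_f}(t_1-t_2)|\le Ce^{-\alpha\max(t_1,t_2)}\qquad\text{for }\max(t_1,t_2)\ge0 .$$
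The effective temperature also converges exponentially (Theorem 2).

Several ingredients are borrowed. The sum of squares (3.10) is the classical positivity of the linearized Boltzmann operator [14]. The causal time $\max(t_1,t_2)$ appears in the study of linearized electron-phonon KB equations by Bashan and Berg [13]. For a single $q$, existence and uniqueness of the thermal solution are due to He [12]. The new step is a pair of exact identities for the violation of the KMS condition. Together with a Wiener-Hopf factorization, they extend the Boltzmann argument to all frequencies.

Section 2 sets up the equations and treats equilibrium. Section 3 proves the gap. Section 4 treats the nonlinear problem, and section 5 discusses what remains open.

## 2 The SYK models

We take $N$ Majorana fermions with $\{\psi_i,\psi_j\}=\delta_{ij}$ and
$$H(t)=\sum_qJ_q(t)\,i^{q/2}\sum_{i_1<\dots<i_q}g_{i_1\dots i_q}\psi_{i_1}\cdots\psi_{i_q}.$$
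Here $q$ runs over a finite set of even integers, and the $g$'s are independent centred Gaussians of variance $(q-1)!/N^{q-1}$. We put $j_q=2^{1-q/2}J_q$. A coupling vector $J$ is *interacting* if $J_q\neq0$ for some $q\ge4$.

### 2.1 The Kadanoff-Baym equations

For a kernel $X(t_1,t_2)$ we write
$$\tau=t_1-t_2,\qquad m=\max(t_1,t_2),\qquad X^{\rm ret}=\tfrac12\theta(\tau)(X+X^T),$$
where $X^T(t_1,t_2)=X(t_2,t_1)$. Composition of kernels is denoted by $\circ$, and all other products are pointwise.

The kernel $W=2iG^>=\frac2N\sum_i\langle\psi_i(t_1)\psi_i(t_2)\rangle$ is Hermitian. Define
$$\Sigma=\sum_qj_q(t_1)j_q(t_2)W^{q-1},\qquad R=W^{\rm ret},\qquad\Gamma=\Sigma^{\rm ret}.\tag{2.1}$$
The KB equations of [1, 4] are then
$$(\partial+\Gamma)\circ W=\Sigma\circ R^T,\qquad W(t,t)=1.\tag{2.2}$$

A *quench* is a bounded function $J(t)$, equal to $J^i$ for $t<0$ and to $J^f$ for $t>t_0$, together with an inverse temperature $\beta_i$. A *solution* is a continuous Hermitian $W$ which satisfies (2.2) and is thermal at $(\beta_i,J^i)$ for $m\le0$. We also require that, for each $t$, the rows $W(t_1,\cdot)$ with $t_1\le t$ be uniformly bounded in $L^2\cap L^\infty(-\infty,t)$.

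For interacting $J^i$ there is at most one solution. Let $D$ be the difference of two, and let $n(t)$ be the supremum over $t_1\le t$ of the norm of $D(t_1,\cdot)$ in $L^2\cap L^\infty(-\infty,t_1)$. On $(-\infty,t)^2$, the Hilbert-Schmidt norm of $D$ is at most $\sqrt{2t}\,n(t)$, and its columns have $L^2$ norm at most $(1+\sqrt t)\,n(t)$. The kernels $|W|$ and $|\Sigma|$ define bounded operators there, being exponentially decaying (Proposition 1) up to Hilbert-Schmidt terms. Hence (2.2) bounds $\partial_{t_1}D(t_1,\cdot)$ by $Cn(t_1)$ on finite time intervals. Since $D=0$ at $t_1=\max(t_2,0)$, Gronwall's inequality gives $D=0$.

The real part of (2.2) gives $(\partial+\Gamma)\circ R=1$. Exponentially decaying solutions therefore satisfy
$$W=\Phi(\Sigma):=R\circ\Sigma\circ R^T,\qquad R=(\partial+\Sigma^{\rm ret})^{-1},\tag{2.3}$$
with the retarded inverse. Conversely, this inverse obeys $R\circ(\Gamma+\Gamma^T)\circ R^T=R+R^T$, so that
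$$\Phi(\Sigma)^{\rm ret}=R.\tag{2.4}$$
Thus (2.3) implies (2.2).

### 2.2 The Schwinger-Dyson equations

For constant couplings, $\Sigma=F(W):=\sum_qj_q^2W^{q-1}$. We use $\hat X(\omega)=\int e^{i\omega\tau}X(\tau)\,d\tau$. A *thermal solution* is a function $W(\tau)=\int e^{-i\omega\tau}d\mu(\omega)$ with $\mu=(1+\tanh\frac{\beta\omega}2)\nu$, where $\nu$ is an even probability measure, such that
$$\hat R(\zeta)\,\big(-i\zeta+\hat\Gamma(\zeta)\big)=1,\qquad{\rm Im}\,\zeta>0.\tag{2.5}$$
The form of $\mu$ is the KMS condition $\hat W(-\omega)=e^{-\beta\omega}\hat W(\omega)$. We allow every real $\beta$, including zero.

**Lemma 1.** *Let $z$ be the Fourier transform of a finite complex measure obeying KMS. Let $U$ be a polynomial in such functions, and put $r=z^{\rm ret}$ and $\gamma=(Uz)^{\rm ret}$. Suppose that $r=-R_1\circ\gamma\circ R_2$, where $R_1(\tau)$ and $R_2(\tau)$ are bounded and retarded. If $\beta\ne0$, suppose also that $U(-is)\ge0$ for $s$ between $0$ and $\beta$, and that $\hat R_1,\hat R_2>0$ on the positive imaginary axis. Then $z=0$.*

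*Proof.* For $\beta=0$, both $z$ and $U$ are even, so $\gamma=Ur$ and Gronwall's inequality gives $r=0$.

For $\beta>0$, the Fourier coefficients of $z(-is)$ at the Matsubara frequencies $\pm\omega_n$ are $\pm2i\hat r(i\omega_n)$, and likewise for $Uz$. Parseval's identity gives
$$\int_0^\beta U(-is)|z(-is)|^2ds=-\frac8\beta\sum_{\omega_n>0}\frac{|\hat r(i\omega_n)|^2}{\hat R_1(i\omega_n)\hat R_2(i\omega_n)}.$$
The two sides have opposite signs, so all coefficients vanish. For $\beta<0$, replace $\tau$ by $-\tau$. ∎

**Proposition 1.** *For interacting $J$ and real $\beta$ there is exactly one thermal solution $W_{\beta,J}$. Its transform is continuous, strictly positive, and decays faster than any power. Locally in $(\beta,J)$ there is an $a>0$ such that $W_{\beta,J}$ is a $C^1$ function of $(\beta,J)$ in the norm $\sup_\tau e^{a|\tau|}|W|$. Moreover,*
$$\hat W=|\hat R|^2\hat\Sigma,\quad4\,{\rm Re}\,\hat R=(1+e^{-\beta\omega})\hat W,\quad|\hat R|\asymp\frac1{1+|\omega|},\quad\rho:=j_2^2\sup_\omega|\hat R|^2<1.\tag{2.6}$$

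*Proof.* **Existence and uniqueness.** Given $\nu$, the function ${\rm Re}\,F(W)$ has an even positive spectral measure $\pi_\Sigma$ of mass $F(1)$. By the Nevanlinna representation, (2.5) then defines a new even probability measure with second moment $F(1)$. This is a weakly continuous map of the compact convex set of even probability measures with second moment at most $F(1)$. It has a fixed point by the Schauder-Tychonoff theorem.

For uniqueness apply Lemma 1 to $z=W_1-W_2$ and $U=(F(W_1)-F(W_2))/(W_1-W_2)$. This needs only real spectral measures, since (2.5) makes $\hat R$ positive on the positive imaginary axis.

**Integrability.** We show that $W\in L^3$. Fix $q\ge4$ with $j_q\neq0$. By (2.5),
$${\rm Re}\,\hat R\cdot{\rm Re}\,\hat\Gamma\le1,\tag{2.7}$$
and the two factors are $\pi$ times the Poisson integrals of $\nu$ and $\pi_\Sigma$.

Let $\nu_0\ne0$ be the restriction of $\nu$ to a bounded symmetric interval, so that $\pi_\Sigma\ge c\,\nu_0^{*(q-1)}$. By (2.7) and compact support, the product of the Poisson integrals of $\nu_0$ and $\nu_0^{*(q-1)}$ has a bounded integral as ${\rm Im}\,\zeta\downarrow0$. By Parseval's identity, the Fourier transform of $\nu_0$, which is real, lies in $L^q$. Hence $\nu_0^{*(q-1)}$ has an $L^2$ density. So ${\rm Re}\,\hat\Gamma$, and therefore ${\rm Re}\,\hat R$, has positive boundary values on a set of positive measure.

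It follows that $\mu\ge c\,1_E\,d\omega$ for a symmetric set $E$ of finite positive measure. Since $1_E*1_E$ is continuous and positive at zero, $\mu^{*(q-2)}\ge c\,1_{[-\delta,\delta]}\,d\omega$ for some $\delta>0$. Therefore
$$\pi_\Sigma\ge c\,\nu([\omega-\delta,\omega+\delta])\,d\omega .$$

Partition the line into intervals $I_n$ of length $\delta/2$, and let $m_n=\nu(I_n)$. If $m_n>0$, then on a neighbourhood of $I_n$ the measure $\nu$ has a density. This density is at most $C/m_n$ by (2.7), and is positive almost everywhere by (2.5). Hence all $m_n$ are positive, and
$$\int(d\nu/d\omega)^{3/2}d\omega\le C\sum_nm_n^{1/2}<\infty,$$
because $\sum n^2m_n<\infty$. The Hausdorff-Young inequality gives $W\in L^3$, and $W\to0$ at infinity by the Riemann-Lebesgue lemma. Thus $\Sigma_1:=\Sigma-j_2^2W$ is integrable, and $\hat\Sigma_1$ is continuous and strictly positive.

**Exponential decay.** Put $\Gamma_1=\Sigma_1^{\rm ret}$ and $\hat R_p=(-i\zeta-ip+\hat\Gamma_1)^{-1}$ for real $p$. The Paley-Wiener theorem [15, ch. 3] says that $R_p\in L^1$ if $\Gamma_1\in L^1$ and this denominator has no zero for ${\rm Im}\,\zeta\ge0$. Here the denominator has positive real part.

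Equation (2.5) is quadratic in $\hat R$. Its root with positive real part is the average $\langle\hat R_p\rangle$ over the semicircle law on $|p|\le2|j_2|$. By KMS,
$$W=\langle R_p\circ\Sigma_1\circ R_p^\dagger\rangle\in L^1.\tag{2.8}$$

Truncate $\Sigma_1$ to $|\tau|\le L$. The discarded tail is at most $\delta_L|W|$, with $\delta_L\to0$. For large $L$, the resolvents $R_p^L$ of the truncated kernel are close to $R_p$ in $L^1$. They decay exponentially, uniformly in $p$, because the truncated kernel has an entire transform. So there are a constant $C_0\ge1+\|W\|_1$, independent of $L$, and an $a=a(L)>0$, such that $R^L_p$ and the truncated kernel have norm at most $C_0$ in $L^1(e^{a|\tau|})$.

For $b\ge1$ let $N_b$ be the $L^1$ norm of $W$ with the submultiplicative weight $\min(e^{a|\tau|},b)$. Expanding (2.8) in the tail gives
$$N_b\le\frac{C_0^2(C_0+\delta_LN_b)}{(1-C_0\delta_LN_b)^2}\qquad\text{if }C_0\delta_LN_b<1.$$
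For large $L$, the bound $N_b\le3C_0^3$ therefore implies $N_b\le2C_0^3$. Since $N_b$ is continuous and $N_1\le C_0$, it is bounded, and $W\in L^1(e^{a|\tau|})$.

By (2.8), $\hat W$ is now analytic and $O(\omega^{-2})$ in a strip, so $W$ decays exponentially. Each iteration of (2.8) gains two more powers of $\omega$. The relations (2.6) follow, the last one because $\hat\Sigma>j_2^2\hat W$ and $\hat R\to0$ at infinity.

**Smoothness.** Consider functions $\hat W$ analytic in $|{\rm Im}\,\omega|<a$ and real on the real axis, with norm $\sup(1+|\omega|^2)|\hat W|$. For small $a$, the thermal solution is a fixed point of
$$\hat W\mapsto\big(1+\tanh\tfrac{\beta\omega}2\big)\,\big\langle\hat R_p(\omega)\hat R_{-p}(-\omega)\big\rangle\,\widehat{{\rm Re}\,\Sigma_1}(\omega).$$
Since $\Sigma_1$ is at least cubic in $W$, the right side is analytic and $O(\omega^{-4})$ in $|{\rm Im}\,\omega|<2a$. Each derivative in $\beta$ costs one power of $\omega$. So the map is $C^1$ in $(\hat W,\beta,J)$, and its derivative in $\hat W$ is compact by Montel's theorem.

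A fixed vector of this derivative obeys KMS and the linearization of (2.5). It vanishes by Lemma 1 with $U=dF/dW$. The implicit function theorem gives a $C^1$ family of fixed points. They obey KMS and (2.5), so by uniqueness they are the thermal solutions. ∎

## 3 Perturbations of a thermal state

### 3.1 The ladder kernel

Fix a thermal solution with interacting $J$. Write $V=dF/dW=j_2^2+V_1$, where $V_1$ decays exponentially. The derivative of $W\mapsto\Phi(F(W))$ is
$$KZ=R\circ\sigma\circ R^T-R\circ\gamma\circ W-W\circ\gamma^T\circ R^T,\qquad\sigma=VZ,\quad\gamma=\sigma^{\rm ret}.\tag{3.1}$$
This is the ladder kernel of [3] on the Keldysh contour. By (2.4), $(KZ)^{\rm ret}=-R\circ\gamma\circ R$.

The integral kernel of $K$ from $(s_1,s_2)$ to $(t_1,t_2)$ vanishes unless $\max(s_1,s_2)\le\max(t_1,t_2)$. It is bounded by
$$C|V(s_1-s_2)|\,e^{-a|t_1-s_1|-a|t_2-s_2|}+(s_1\leftrightarrow s_2).\tag{3.2}$$
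Thus $K$ is a causal convolution in $m$. Its action on $Z=e^{-i\Omega m}z(\tau)$ defines operators $K(\Omega)$ on $L^2(d\tau)$, analytic in a half plane ${\rm Im}\,\Omega>-a_1$ with $a_1>0$.

**Theorem 1.** *There is an $\alpha>0$ such that $(1-K(\Omega))^{-1}$ is analytic for ${\rm Im}\,\Omega>-2\alpha$, apart from a simple pole at $\Omega=0$. It is bounded away from that pole. The range of the residue is spanned by $z_0=\partial_\beta W$.*

The rest of this section is the proof. We study $1-\lambda K(\Omega)$ for $\lambda$ in a small complex neighbourhood of $[0,1]$.

Split $K=K_2+K_1$ according to $V=j_2^2+V_1$. By (3.2), $K_1(\Omega)$ is the Laplace transform of an exponentially decaying function with values in the Hilbert-Schmidt operators. It tends to zero in that norm as $|\Omega|\to\infty$.

The operator $K_2$ on $L^2(\mathbb R^2)$ is block triangular. On antisymmetric kernels it is $Z\mapsto j_2^2R\circ Z\circ R^T$, and on symmetric parts it induces $Z^{\rm ret}\mapsto-j_2^2R\circ Z^{\rm ret}\circ R$. Both blocks have norm at most $\rho<1$. By Plancherel's theorem and the maximum principle, the Neumann series for $(1-\lambda K_2(\Omega))^{-1}$ converges uniformly for ${\rm Im}\,\Omega\ge0$. By uniform continuity the inverse remains bounded slightly below the real axis.

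Hence $1-\lambda K(\Omega)$ is Fredholm of index zero there. It fails to be invertible exactly at the zeros of the regularized determinant
$$d(\lambda,\Omega)={\det}_2\big(1-\lambda(1-\lambda K_2(\Omega))^{-1}K_1(\Omega)\big).$$
This function is analytic, and tends to $1$ as $|\Omega|\to\infty$, uniformly in $\lambda$.

### 3.2 Two identities for the violation of KMS

Let $\Omega$ be real and let $z=\lambda K(\Omega)z$. We represent the mode as
$$Z(t_1,t_2)=\int\frac{d\omega}{2\pi}\,e^{-i\omega t_1-i(\Omega-\omega)t_2}z(\omega),$$
and likewise for $\sigma=\lambda VZ$, $\gamma=\sigma^{\rm ret}$ and $r=Z^{\rm ret}$. In the rest of this section we omit hats, and $*$ is convolution with measure $d\omega/2\pi$. **A prime denotes reflection**, $f'(\omega)=f(\Omega-\omega)$. Put
$$x=e^{-\beta\omega},\qquad\kappa=1-xx'=1-e^{-\beta\Omega}.$$
The mode equation becomes
$$z=RR'\sigma-x'W'R\gamma-WR'\gamma',\quad\sigma=\lambda V*z,\quad r=-R\bar R'\gamma,\quad\gamma+\gamma'=\tfrac12(\sigma+\sigma').\tag{3.3}$$

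**Decay in frequency.** Let $\varpi=(1+|\omega|)^3(1+e^{-\beta\omega/2})$. We claim that $z$ is continuous and that, locally uniformly in $\lambda$ and $\Omega$,
$$|\gamma|+\varpi|z|+\varpi|\sigma|\le C\|z\|_2.\tag{3.4}$$
The function $(1+\lambda j_2^2R\bar R')\gamma$ is the transform of $\lambda(V_1Z)^{\rm ret}$, which is integrable in $\tau$. So $\gamma$ is bounded and continuous. The same then holds for $z$, since
$$(1-\lambda j_2^2RR')z=\lambda RR'(V_1*z)-x'W'R\gamma-WR'\gamma'.$$
By KMS and Proposition 1, the last two terms are $O(1/\varpi)$ and $\varpi V_1\in L^1$. The weight $\varpi_b=\min(\varpi,b)$ satisfies $\varpi_b(\omega_1+\omega_2)\le\varpi(\omega_1)\varpi_b(\omega_2)$. As $RR'\to0$ at infinity, we obtain
$$\sup\varpi_b|z|\le C\|z\|_2+\tfrac12\sup\varpi_b|z|,$$
with $C$ independent of $b$. Letting $b\to\infty$ proves (3.4).

**The identities.** The violations of KMS by the mode and by its self-energy are
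$$u=z-x'z',\qquad\xi=\sigma-x'\sigma'.$$
From (3.3) and the KMS condition for $V$,
$$u=R'(R\xi-\kappa W\gamma'),\qquad\xi=\lambda V*u.\tag{3.5}$$

**Lemma 2.** *The function $y_0=u/W+\xi'/\Sigma'$ satisfies*
$$Ry_0=-R'y_0'.\tag{3.6}$$
*Moreover,*
$$\int\Big(|u|^2\frac{\Sigma'}W-|\xi'|^2\frac W{\Sigma'}\Big)d\omega=8\pi\kappa\,{\rm Im}\,\lambda\int_0^\infty{\rm Im}\big[V(\tau)z(\tau)\overline{z(-\tau)}\big]d\tau.\tag{3.7}$$

*Proof.* By (3.5) and $W=|R|^2\Sigma$,
$$Ry_0=RR'\Big[\frac\xi{\bar R\Sigma}+\frac{\xi'}{R'\Sigma'}-\kappa\gamma'\Big].$$
Add the reflected equation and use $1/R+1/\bar R=(1+x)\Sigma/2$. The result is
$$\tfrac12RR'\big[(1+x)\xi+(1+x')\xi'-\kappa(\sigma+\sigma')\big],$$
which vanishes by the definition of $\xi$. This proves (3.6).

Next, (3.3) and $R+\bar R=(1+x)W/2$ give
$$z-z'+\bar RR'(\sigma-\sigma')=-WR'\xi'+\big[(1-x')W'R+(1-x)WR'\big]\gamma .$$
The square bracket has real part $\kappa WW'/2$. Multiplying by $2\kappa\bar\gamma$ and taking real parts, we find
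$$2\kappa\,{\rm Re}\big[\bar\gamma(z-z')-\bar r(\sigma-\sigma')\big]=\kappa^2WW'|\gamma|^2-2\kappa W\,{\rm Re}(\bar\gamma R'\xi').$$
By (3.5) the right side equals $|u'|^2\Sigma/W'-|\xi'|^2W/\Sigma'$. Its integral is the left side of (3.7).

On the left we use Parseval's identity, noting that $\gamma$ and $r$ are supported in $\tau>0$. There write $z_\pm=z(\pm\tau)$, $\sigma_+=\lambda V(\tau)z_+$ and $\sigma_-=\lambda\overline{V(\tau)}z_-$. The integrand is $4\pi\kappa$ times
$$\tfrac12{\rm Re}\big[(\bar\sigma_++\bar\sigma_-)(z_+-z_-)-(\bar z_++\bar z_-)(\sigma_+-\sigma_-)\big]={\rm Re}(\bar\sigma_-z_+-\bar\sigma_+z_-).$$
This equals $2\,{\rm Im}\,\lambda\;{\rm Im}(Vz_+\bar z_-)$. ∎

### 3.3 Positivity and causality

Write $\tilde f=e^{-\beta\omega/2}f$. This operation commutes with convolution, and it makes $\tilde W$, $\tilde\Sigma$ and $\tilde V$ even. Define the weight $w=\tilde\Sigma'/\tilde W$, so that $ww'=|RR'|^{-2}$.

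For some $q\ge4$ we have $\tilde\Sigma\ge j_q^2\tilde W^{*(q-2)}*\tilde W$, with a continuous positive first factor. Hence $\tilde\Sigma'\ge c\int_I\tilde W$ on each interval $I=[n,n+1]$. Locally uniformly in $\Omega$, it follows that
$$\int_Iw^{-1}\le C,\qquad\int_Iw\le C(1+|n|)^4.\tag{3.8}$$
The second bound uses $w=|RR'|^{-2}/w'$. By Jensen's inequality, $|\log w|/(1+\omega^2)$ is integrable.

Let $H^2$ be the Hardy space of the lower half plane, that is, the transforms of $L^2$ functions supported in $\tau\le0$. Reflection maps $H^2$ onto its orthogonal complement. We use the following standard facts [16, ch. II].

1. If $|\log w|/(1+\omega^2)$ is integrable, then $w=|h|^2$ for an outer function $h$.
2. Analytic functions with positive real part are outer, and so are products and quotients of outer functions. An outer function of boundary modulus one is constant.
3. If $\eta\in H^2$, $h$ is outer and $\eta/h\in L^2$, then $\eta/h\in H^2$ (Smirnov).
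4. If $h_1$ is bounded and outer, then $h_1H^2$ is dense in $H^2$ (Beurling).

Choose $h$ outer in the lower half plane with $|h|^2=w$. The product $h\bar h'\bar RR'$ is outer there and has boundary modulus one. It is also unchanged by reflection followed by conjugation. Therefore
$$h\bar h'\bar RR'=\varsigma,\qquad\varsigma=\pm1.\tag{3.9}$$

On $L^2(d\omega)$ define
$$T\phi=\frac1{\bar h}\big(\tilde V*(\phi/h)\big)'.$$
Write $\phi=h\tilde Wf$, and let
$$dM_q=(2\pi)^{2-q}\,\tilde W(\omega_1)\cdots\tilde W(\omega_q)\,d\omega_1\cdots d\omega_{q-1}$$
on the hyperplane $\omega_1+\dots+\omega_q=\Omega$. Then
$$\|\phi\|^2=\sum_qj_q^2\int|f(\omega_1)|^2dM_q,\qquad\langle\phi,T\phi\rangle=\sum_q(q-1)j_q^2\int\overline{f(\omega_1)}f(\omega_2)\,dM_q .$$
So $T$ is self-adjoint, with norm less than the largest $q$. By permutation symmetry,
$$\langle\phi,(1+T)\phi\rangle=\sum_q\frac{j_q^2}q\int|f(\omega_1)+\dots+f(\omega_q)|^2dM_q\ge0.\tag{3.10}$$

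Causality gives a second property:
$$\langle\eta,T\eta\rangle=0\qquad\text{for all }\eta\in H^2.\tag{3.11}$$
Suppose first that $v=\eta/h\in H^2$. Convolution with $\tilde V$ is multiplication by a bounded function of $\tau$, so it preserves $H^2$. Hence $(\tilde V*v)'$ is orthogonal to $v$, which is (3.11). Such $\eta$ are dense, by fact 4 with $|h_1|=\min(1,|h|)$.

We now return to the mode and set
$$\phi=h\tilde u,\qquad y=\phi+\lambda T\phi=h\tilde Wy_0 .$$
These lie in $L^2$ by (3.4) and (3.8). Equations (3.6) and (3.9) give $y'=-\varsigma y$. The left side of (3.7) equals $e^{\beta\Omega/2}(\|\phi\|^2-\|\lambda T\phi\|^2)$.

Let $\eta$ be the orthogonal projection of $y$ onto $H^2$. Then
$$y=\eta-\varsigma\eta',\qquad\|\eta\|^2=\langle\eta,y\rangle=\tfrac12\|y\|^2 .$$
With $A=1+({\rm Re}\,\lambda)T$ we have
$$\begin{aligned}\langle\phi,A\phi\rangle&=\tfrac12\big(\|y\|^2+\|\phi\|^2-\|\lambda T\phi\|^2\big),\\ {\rm Re}\langle\eta,A\phi\rangle&=\tfrac12\|y\|^2+O\big(|{\rm Im}\,\lambda|\,\|\phi\|^2\big),\\ \langle\eta,A\eta\rangle&=\tfrac12\|y\|^2,\end{aligned}$$
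where the last line uses (3.11). The terms $\|y\|^2$ cancel in the quadratic form of $\phi-\eta$. Using (3.7), we obtain the key estimate
$$\big|\langle\phi-\eta,A(\phi-\eta)\rangle\big|\le C\,|{\rm Im}\,\lambda|\,\|z\|_2^2,\tag{3.12}$$
locally uniformly in $\lambda$ and $\Omega$.

### 3.4 Absence of undamped and growing modes

Let $0<\lambda\le1$. Then $A\ge1-\lambda\ge0$ by (3.10), so (3.12) gives $A\eta=A\phi=y$. This says $\lambda T\eta=-\varsigma\eta'$. By (3.9), the function $v=\eta/h$ satisfies
$$v=-\lambda\bar RR'\,(\tilde V*v).\tag{3.13}$$

By (3.8), $\int_I|v|\le C\|\eta\|_{L^2(I)}$, so $\tilde V_1*v\in L^2$. Moving the $j_2^2$ term in (3.13) to the left shows that $v\in L^2$. Hence $v\in H^2$ by fact 3.

In the time domain, both $v$ and $\bar RR'$ are supported in $\tau\le0$, and the latter is bounded. So (3.13) is a homogeneous Volterra equation with a bounded kernel, and $v=0$. We conclude that
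$$y=(1+\lambda T)\phi=0.\tag{3.14}$$

If $\lambda<1$, this gives $u=0$.

If $\lambda=1$, then (3.10) shows that the continuous function $f=u/W$ satisfies $\sum_if(\omega_i)=0$ on the whole hyperplane, for some $q\ge4$. Thus $f(\omega_1)+f(\omega_2)$ depends only on $\omega_1+\omega_2$, and $f=b(\omega-\Omega/q)$ for a constant $b$. Since $y_0=0$, we have $\xi=-\Sigma f'$. Using (3.5) and $1/R=-i\omega+o(1)$,
$$\kappa\gamma'=-\frac{f'}{\bar R}-\frac f{R'}=\frac{2ib\Omega}q\,\omega+o(|\omega|).$$
But $\gamma$ is bounded, so $b\Omega=0$. Hence $u=0$ unless $\Omega=0$, in which case $u=b\,\omega W$.

Finally, $u=0$ implies $z=0$. If $\kappa\ne0$, this follows from $\kappa z=u+x'u'$. If $\Omega=0$, then $z$ obeys KMS, and Lemma 1 applies with $U=\lambda V$. If $\beta=0$, Lemma 1 applies to the even function $Z(\tau/2,-\tau/2)$, with $R_{1,2}=e^{\pm i\Omega\tau/2}R(\tau)$.

Thus $d(\lambda,\Omega)\ne0$ for real $\Omega$ and $0\le\lambda\le1$, except at $(1,0)$. By the argument principle, the number of zeros in the upper half plane is constant for $0\le\lambda<1$. It vanishes at $\lambda=0$. By Hurwitz's theorem, $d(1,\Omega)$ has no zero in the open upper half plane either.

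### 3.5 The temperature mode

Differentiating (2.3) in $\beta$ gives $K(0)z_0=z_0$. Differentiating KMS shows that $z_0$ has $u=\omega W$. By section 3.4, $z_0$ spans the kernel of $1-K(0)$.

Consider the functional $\ell(z)=\int\omega\,\Sigma(-\omega)z(\omega)\,d\omega$. At $\Omega=0$,
$$K(0)z=|R|^2(V*z)-W(R\gamma+R'\gamma').$$
The second term drops out of $\ell$, because $\omega\Sigma(-\omega)W(\omega)$ is odd and $R\gamma+R'\gamma'$ is even. The first term gives $\ell(z)$, because $\partial_\tau\Sigma=V\partial_\tau W$. So $\ell$ annihilates the range of $1-K(0)$. On the other hand, symmetrizing in $\omega$ gives
$$\ell(z_0)=\tfrac12\int\omega^2\,\Sigma(-\omega)W(\omega)\,d\omega>0 .$$

The eigenvalue $1$ is therefore algebraically simple, and it is isolated by the Fredholm property. It continues to an analytic eigenvalue $k(\Omega)$ with an analytic eigenvector $z_\Omega$. Since $K$ commutes with Hermitian conjugation of kernels, $k(-\bar\Omega)=\overline{k(\Omega)}$.

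It remains to show that the zero of $k-1$ at the origin has order $n=1$. By section 3.4, $k$ is not constant, and it takes no real value greater than one in the upper half plane.

Suppose $n\ge3$. The argument of $k-1$ then increases by more than $2\pi$ along a small upper semicircle, so $k$ does take such a value.

Suppose $n=2$. Then $k=1+k_2\Omega^2+O(\Omega^3)$ with $k_2$ real and nonzero. As $k$ is real on the imaginary axis, we must have $k_2>0$. For small real $\Omega\neq0$, apply (3.12) to $z_\Omega$ with $\lambda=1/k(\Omega)$. Here
$$A\ge1-{\rm Re}\,\lambda\ge\tfrac12k_2\Omega^2,\qquad{\rm Im}\,\lambda=O(\Omega^3),$$
so $\|\phi-\eta\|\to0$ as $\Omega\to0$.

The functions $|\phi|=w^{1/2}|\tilde u|$ and $|y|=|w^{1/2}\tilde u+w^{-1/2}\tilde\xi'|$ converge in $L^2$ on bounded intervals. Their tails are uniformly small by (3.4) and (3.8). Hence $\|\phi\|$ tends to its nonzero value at $\Omega=0$, while $\|\eta\|=\|y\|/\sqrt2$ tends to zero by (3.14). This is a contradiction.

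So the pole is simple, and its residue has range spanned by $z_0$. Since $d(1,\Omega)\to1$ at infinity, its other zeros stay a positive distance below the real axis. This proves Theorem 1. ∎

## 4 Quantum quenches in SYK models

Fix $t_0\ge0$ and any real $\beta^0$. We consider two kinds of reference protocol $J^0(t)$.

- **(A)** $J^0(t)$ is constant and interacting. We set $\beta_f^0=\beta^0$.
- **(B)** $J^0(t)$ jumps at $t=0$ from $J^-$ to $J^+$. Both are interacting, and $J_q^-J_q^+=0$ for every $q$. We set $\beta^0_f=0$.

**Theorem 2.** *For each reference protocol there are $\varepsilon_0,\alpha,C>0$ with the following property. If a quench satisfies*
$$\varepsilon:=|\beta_i-\beta^0|+\sup_t|J(t)-J^0(t)|\le\varepsilon_0,$$
*then the KB equations have a unique global solution. There is a $\beta_f$ with $|\beta_f-\beta_f^0|\le C\varepsilon$ such that*
$$|W(t_1,t_2)-W_{\beta_f,J^f}(t_1-t_2)|\le C\varepsilon\,e^{-\alpha\max(t_1,t_2)}\qquad(t_1,t_2\ge0).\tag{4.1}$$
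*In case (A) the bound holds whenever $\max(t_1,t_2)\ge0$. In case (B) it holds there without the factor $\varepsilon$.*

### 4.1 Reduction to the linear problem

The reference solution $W^0$ is explicit. In case (A) it is thermal. In case (B) the self-energy vanishes for $t_1t_2<0$, and substitution in (2.2) verifies that
$$W^0=\begin{cases}W_{\beta^0,J^-}(\tau),&t_1,t_2\le0,\\ W_{0,J^+}(t_1)\,W_{\beta^0,J^-}(-t_2),&t_1\ge0\ge t_2,\\ W_{0,J^+}(\tau),&t_1,t_2\ge0.\end{cases}$$
The remaining quadrant follows by Hermiticity. In both cases $W^0$ decays exponentially in $|\tau|$, so it satisfies (2.3).

Choose $a$ below the rates in Proposition 1 for the initial and final reference states. Choose $\alpha<a/2$ as in Theorem 1 for the final one. Put $\chi=\theta(m)$ and $m_+=\max(m,0)$. Let $\mathcal B$ be the space of kernels
$$X=X^\flat+X_0,\qquad X^\flat=(1-\chi)X_-(\tau)+\chi X_+(\tau),$$
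with norm
$$\|X\|=\sum_\pm\sup_\tau(1+\tau^2)e^{a|\tau|}|X_\pm|+\|e^{\alpha m_+}X_0\|_{L^2(\mathbb R^2)}.$$
Let $\mathcal B_\infty$ be obtained by adding $\sup|e^{\alpha m_+}X_0|$ to the norm. It is an algebra under pointwise multiplication.

The space $\mathcal B$ is a Banach algebra under composition, with $(X\circ Y)_\pm=X_\pm\circ Y_\pm$. There are three kinds of product to check.

- For $X_0\circ Y_0$, use $m_+(t_1,t_2)\le m_+(t_1,s)+m_+(s,t_2)$ and the Hilbert-Schmidt inequality.
- For mixed products, use $m_+(t_1,t_2)\le|t_1-s|+m_+(s,t_2)$ and Young's inequality.
- In $X^\flat\circ Y^\flat-(X\circ Y)^\flat$, the integrand vanishes if $t_1,s,t_2$ all have the same sign. Otherwise $|t_1-s|+|s-t_2|\ge\max(|t_1|,|t_2|)$. So this difference is $O(e^{-a\max(|t_1|,|t_2|)/2})$.

For $\Sigma$ near the reference self-energy $\Sigma^0$, the retarded inverse in (2.3) is
$$R=R^0\circ\big(1+(\Sigma-\Sigma^0)^{\rm ret}\circ R^0\big)^{-1}.$$
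By the Cauchy-Schwarz inequality, $X\mapsto R^0\circ X\circ(R^0)^T$ maps $\mathcal B$ boundedly to $\mathcal B_\infty$. Its values are continuous kernels with uniformly square integrable rows. Hence $\Phi:\mathcal B\to\mathcal B_\infty$ is analytic near $\Sigma^0$.

The self-energy (2.1) is a continuous polynomial in $J(\cdot)$ and $W\in\mathcal B_\infty$, with values in $\mathcal B$. Indeed, $j_q(t_1)j_q(t_2)$ differs from $(1-\chi)(j^i_q)^2+\chi(j_q^f)^2$ only where $|\tau|\ge\max(|t_1|,|t_2|)-t_0$.

Let $\mathcal Z$ be the real space of Hermitian kernels in $\mathcal B_\infty$ which have $Z^\flat=0$ and vanish for $m<0$. We seek
$$W=(1-\chi)W_{\beta_i,J^i}+\chi W_{\beta_f,J^f}+Z,\qquad Z\in\mathcal Z,$$
with unknowns $(\beta_f,Z)$. Consider the residual $\mathcal E=W-\Phi(\Sigma)$. Its stationary parts vanish because thermal solutions satisfy (2.3). It vanishes for $m<0$ by causality. So $\mathcal E\in\mathcal Z$, and by Proposition 1 it is a $C^1$ function of $(\beta_f,Z)$ and of the quench.

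The residual vanishes at the reference solution. Its derivative in $(\beta_f,Z)$ there is
$$1-K^0:\ \mathcal Y\to\mathcal Z,\qquad\mathcal Y=\mathbb R\,\chi z_0\oplus\mathcal Z.\tag{4.2}$$
Here $K^0$ is (3.1) evaluated on $W^0$, and $z_0$ belongs to the final reference state.

If (4.2) is bijective, the implicit function theorem gives $(\beta_f,Z)$ within $C\varepsilon$ of their reference values. This is Theorem 2, since the reference value of $Z$ vanishes in case (A), and vanishes for $t_1,t_2\ge0$ in case (B). Uniqueness was shown in section 2.1.

Injectivity follows from Gronwall's inequality, because the bound (3.2) for $K^0$ gives
$$\|(K^0Y)(m,\cdot)\|_2\le C\int_0^m\|Y(s,\cdot)\|_2\,ds$$
in the coordinates $(m,\tau)$. Only surjectivity remains.

### 4.2 Weak quenches

In case (A), $K^0=K$. Let $g\in\mathcal Z$. Its Laplace transform $\hat g(\Omega)$ in $m$ belongs to the $L^2(d\tau)$-valued Hardy space of ${\rm Im}\,\Omega>-\alpha$. By Theorem 1,
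$$(1-K(\Omega))^{-1}\hat g(\Omega)=\frac{ib}\Omega z_0+\hat Z(\Omega),$$
with $b$ constant and $\hat Z$ in the same Hardy space. Thus $Y=b\chi z_0+Z$ solves $(1-K)Y=g$, where $Z$ is supported in $m\ge0$ and $e^{\alpha m}Z\in L^2$.

Since $K$ maps $\mathcal B$ to $\mathcal B_\infty$, we have $Y=g+KY\in\mathcal B_\infty$. By injectivity $Y$ is Hermitian. So $Y\in\mathcal Y$.

### 4.3 Strong step quenches

In case (B), let $K$ be the ladder kernel of the infinite temperature state $W_{0,J^+}$. Let $P$ be restriction to the quadrant $t_1,t_2\ge0$. The factor $V$ in $K^0$ vanishes for $t_1t_2<0$. So on kernels supported in $m\ge0$,
$$K^0=K^0P,\qquad PK^0P=PKP .$$

Given $g\in\mathcal Z$, section 4.2 provides $Y_1\in\mathcal Y$ with $(1-K)Y_1=Pg$. At $\beta=0$, $K$ preserves symmetric and antisymmetric kernels separately. On symmetric kernels it acts by $Z^{\rm ret}\mapsto-R\circ(VZ^{\rm ret})\circ R$, so $PK=PKP$. On antisymmetric kernels it acts by $Z\mapsto R\circ(VZ)\circ R^T$, which preserves support in the quadrant. Its Volterra resolvent then preserves that support too.

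In both sectors we therefore have $(1-PKP)PY_1=Pg$. Consequently
$$Y=PY_1+(1-P)(g+K^0PY_1)$$
solves $(1-K^0)Y=g$. It lies in $\mathcal Y$, since $(1-P)\chi X_+(\tau)$ decays exponentially in $|t_1|+|t_2|$. This completes the proof of Theorem 2. ∎

For example, keep $J_4$ fixed and switch off $J_6$ at $t=0$, as in [1]. Rescaling negative times replaces the initial couplings by $(J_4/J_6,1)$, and $\beta_i$ by $\beta_iJ_6$. Case (B) therefore applies for all sufficiently large $J_6/J_4$, at any fixed value of $\beta_iJ_6$.

### 4.4 The effective temperature

Let $\hat W(\mathcal T,\omega)$ be the transform in $\tau$ at fixed $\mathcal T=(t_1+t_2)/2\ge0$. The effective temperature used in [1, 4] is read from the fluctuation-dissipation ratio at small frequency:
$$\beta_{\rm eff}(\mathcal T)=2\,\partial_\omega\frac{\hat W(\mathcal T,\omega)-\hat W(\mathcal T,-\omega)}{\hat W(\mathcal T,\omega)+\hat W(\mathcal T,-\omega)}\bigg|_{\omega=0}.$$
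Since $m=\mathcal T+|\tau|/2$, Theorem 2 shows that $\hat W(\mathcal T,\omega)$ and its $\omega$ derivatives converge with error $O(e^{-\alpha\mathcal T})$. The limit of the denominator is positive by Proposition 1. Therefore
$$\beta_{\rm eff}(\mathcal T)=\beta_f+O(e^{-\alpha\mathcal T}).$$

## 5 Conclusion and Discussion

We have shown that every thermal state of an interacting Majorana SYK model at nonzero temperature is stable under weak quenches. The Green's function relaxes exponentially to that of a nearby thermal state. For these quenches, and for the strong steps of section 4.3, this proves the thermalization without time averaging that was observed numerically in [1]. Theorem 1 gives a precise form to the mixing proposed there: the linear response contains no persistent oscillation, and it retains only a change of temperature.

The condition on the couplings cannot be dropped, since a purely quadratic final Hamiltonian leads to freezing [1]. The distinction is visible in (3.10). For $q=2$ the sum of squares vanishes for every $f$ that is odd under reflection. For $q\ge4$ it vanishes only on multiples of one linear function.

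As in [1], we have taken the KB equations to define the large $N$ dynamics, and we make no claim at finite $N$. The constants $\varepsilon_0$ and $\alpha$ are not explicit, and may tend to zero at zero temperature or in the quadratic limit. In particular, we have not determined the sharp rate, so we neither confirm nor exclude the fitted relation $\gamma_{Itt}=J_4$ of [1]. Quenches of arbitrary strength also remain open. A nonlinear counterpart of (3.12) would be a natural way to approach them.
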